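\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D_n}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sn}[1]{\|#1\|_\infty}

\begin{document}
\title{A short proof of the sup-norm expansion and the coverage theorems for Gaussian process regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Bhattacharya and Pati (2017) gave a sup-norm linear expansion of the posterior mean in random design Gaussian process regression, and derived from it the frequentist coverage of credible intervals and bands. We give short proofs of these results. The expansion follows from a resolvent identity, standard concentration inequalities and a union bound over a grid. The coverage follows by conditioning on the design and comparing covariances through Anderson's inequality. No chaining, peeling or Gaussian coupling is used, and the error bounds improve. We also determine how small the bandwidth may be: the original statement has no restriction, and we show by example that ours are needed. Finally, one assertion of the original theorem on bands is false, and we correct it. When the bias is small, the coverage of the band tends to one.
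\end{abstract}

\section{Introduction and preliminaries}

In Gaussian process (GP) regression, a Gaussian prior is placed on the unknown function in the model
\[
Y_i=f(X_i)+w_i,\qquad w_i\sim N(0,\sigma^2).
\]
The posterior is again Gaussian. Its mean is a kernel ridge regression (KRR) estimator, and its spread is reported through point-wise intervals or a simultaneous band. Such sets need not cover a fixed true function $f^*$ at their nominal level \cite{cox,freedman}. In sequence models, under-smoothing restores coverage because the posterior covariance dominates the sampling covariance of the posterior mean \cite{knapik}. Coverage of inflated sup-norm bands was shown in \cite{ghosal} for white noise and in \cite{yoo} for spline priors.

Yang, Bhattacharya and Pati \cite{ybp} treated random designs and general kernels with bounded eigenfunctions. Their central result, Theorem~2.1, is a sup-norm bound and a linear expansion for the KRR estimator. It leads to their coverage theorems, of which Theorem~3.5, on bands, is the last. They prove the expansion by a preliminary Hilbert norm bound, a truncated chaining argument over a Sobolev ball, and peeling. For bands they add a Gaussian coupling for empirical processes, a new comparison inequality, and anti-concentration bounds.

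Later work gives sup-norm error bounds by operator methods \cite{fischer,liu}, for Sobolev kernels \cite{tuo}, for localized kernels \cite{hou}, and by local perturbations \cite{peng}. Frequentist bands for kernel estimators are constructed in \cite{singh,cheng}. We know of no later proof of the expansion or of the band theorem under the assumptions of \cite{ybp}.

Our goal is to prove both by a direct argument that uses no result of \cite{ybp}. We number our theorems as they do. For the bandwidths at which their proof is carried out, the expansion takes three short steps (\S\ref{sec:pfmain}). A fourth step reaches smaller bandwidths. Their statements need the following changes.
\begin{itemize}
\item Their Theorem~2.1 allows any bandwidth $h$, although its proof takes $h\asymp n^{-1/(2\alpha+1)}$, where $\alpha>1/2$ is the smoothness of the kernel. It is false for small $h$. We prove it under two conditions on $h$, which hold for large $n$ whenever $nh^2\log n\ge1$, and show in \S\ref{sec:limits} that both are needed.
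\item The last assertion of their Theorem~3.5 is false. Coverage is lost when the standardized bias exceeds a multiple of $\sqrt{\log(1/h)}$, and not as soon as it diverges.
\item Our Theorems~\ref{thm:ci} and~\ref{thm:mean} keep a bias term that their proofs drop. Theorem~\ref{thm:ci} also states a variance bound that they use tacitly.
\end{itemize}

Several ingredients are borrowed. Concentration of the whitened covariance operator is standard for KRR \cite{cdv,fischer}. Combining it with conditioning on the design is the method of \cite{bcck,cc} for series estimators, and \cite{bcck} is the closest precedent for our first three steps. Conditioning and a fine grid are also used for KRR in \cite{hou}. The term that limits the bandwidth is the analogue of the second-order bias of misspecified least squares \cite{ckr}. Our example adapts the oscillating spectra with which \cite{hou} make the population bias large. The order of a random sum in Lemma~\ref{lem:gap} is classical \cite{sz,kt}; compare \cite{ghosal}. What we add is the short route to the theorems of \cite{ybp}, the sharp bandwidth range, and the gap between two expected suprema in Lemma~\ref{lem:gap}.

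\subsection{Notation}
The norm and inner product of $\ell^2$ are written $|u|$ and $u\cdot v$. For operators, $\|\cdot\|$ is the operator norm and $\preceq$ is the positive semidefinite order. We write $P_n$ for the sample average and $P$ for its expectation. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on the kernel and, where one is present, on the credibility level $\beta$. Throughout, $n\ge2$.

\subsection{Review of standard inequalities}
The proof of Theorem~\ref{thm:main} uses the following facts.
\begin{itemize}
\item[(I1)] \emph{Bernstein and bounded differences} \cite{blm}. Let $Z_i$ be i.i.d.\ with $|Z_i|\le R$, and let $t\ge1$. With probability at least $1-2e^{-t}$, we have $|(P_n-P)Z|\lesssim\sqrt{t\,\E Z^2/n}+Rt/n$ for real $Z_i$, and $|(P_n-P)Z|\lesssim R\sqrt{t/n}$ for $\ell^2$-valued $Z_i$.
\item[(I2)] \emph{Matrix Bernstein} \cite[Theorem 7.7.1]{tropp}. Let $Z_i$ be independent centered symmetric matrices with $\|Z_i\|\le R$ and $\sum\E Z_i^2\preceq V$. Put $v=\|V\|$. For $t\ge\sqrt v+R/3$,
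\[
\PP\Big(\Big\|\sum Z_i\Big\|\ge t\Big)\le 8\,\frac{\operatorname{tr}V}{v}\exp\Big(-\frac{t^2}{2v+2Rt/3}\Big).
\]
\item[(I3)] \emph{Decoupling} \cite{dm}, needed only for small bandwidths. If $(X_i')$ is an independent copy of the i.i.d.\ sample $(X_i)$, then for every measurable $k$,
\[
\PP\Big(\Big|\sum_{i\ne j}k(X_i,X_j)\Big|\ge t\Big)\le C\,\PP\Big(C\Big|\sum_{i\ne j}k(X_i,X_j')\Big|\ge t\Big).
\]
\end{itemize}
For \S\ref{sec:post} we need four facts about continuous centered Gaussian processes $G,G'$ on $[0,1]$.
\begin{itemize}
\item[(G1)] If the covariance of $G'$ minus that of $G$ is positive semidefinite, then $\sn{G'}$ is stochastically larger than $\sn G$ \cite{anderson}. The function $t\mapsto\PP(\sn G\le t)$ is log-concave \cite{prekopa}.
\item[(G2)] $\PP(|\sn G-\E\sn G|>t)\le2\exp\{-t^2/(2\sup_x\E G(x)^2)\}$ \cite{blm}.
\item[(G3)] If $N$ of the variables $G(x)$ are at mutual $L^2$ distance at least $d$, then $\E\sn G\gtrsim d\sqrt{\log N}$ (Sudakov; see \cite{blm}).
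\item[(G4)] The maximum of $N$ centered jointly Gaussian variables, each of variance at least $d^2$, lies in $(t,t+u]$ with probability at most $(u/d)(\sqrt{2\log N}+2)$ (Nazarov; see \cite{cck}). This is not used for the coverage theorems.
\end{itemize}

\section{Framework}

\subsection{GP regression}
The data $\DD$ consist of i.i.d.\ pairs with $X_i$ uniform on $[0,1]$ and $Y_i=f^*(X_i)+w_i$. The errors $w_i\sim N(0,\sigma^2)$ are independent of the design, and $f^*\in L^2[0,1]$. Let $K(x,y)=\sum_j\mu_j\psi_j(x)\psi_j(y)$, with $\psi_j$ orthonormal and $\mu_j$ nonincreasing, and let $\mathcal H$ be its reproducing kernel Hilbert space. We always make the two assumptions of \cite{ybp}.

\medskip\noindent
\textbf{(B)} $|\psi_j(x)|\le C_\psi$ and $|\psi_j(x)-\psi_j(y)|\le L_\psi\, j|x-y|$ for all $j,x,y$.

\smallskip\noindent
\textbf{(E)} $\mu_j\asymp j^{-2\alpha}$, where $\alpha>1/2$.

\medskip\noindent
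The prior is $\mathrm{GP}(0,\sigma^2K/(n\lambda))$ with $\lambda=h^{2\alpha}$. With $\mathbb X=(X_i)$ and $\mathbb Y=(Y_i)$, the posterior mean and covariance are
\begin{equation}\label{eq:post}
\begin{aligned}
\wh f_n(x)&=K(x,\mathbb X)[K(\mathbb X,\mathbb X)+n\lambda I]^{-1}\mathbb Y,\\
\wt C_n^B(x,y)&=\frac{\sigma^2}{n\lambda}\big\{K(x,y)-K(x,\mathbb X)[K(\mathbb X,\mathbb X)+n\lambda I]^{-1}K(\mathbb X,y)\big\}.
\end{aligned}
\end{equation}
The first formula is the KRR estimator, and it also makes sense when $\sigma=0$.

\subsection{Equivalent kernel coordinates}
Put $\nu_j=\mu_j/(\mu_j+\lambda)\asymp\{1+(hj)^{2\alpha}\}^{-1}$ and $\phi(x)=(\sqrt{\nu_j}\,\psi_j(x))_{j\ge1}\in\ell^2$. The equivalent kernel is $\wt K_x(y)=\phi(x)\cdot\phi(y)$. Let $F_\lambda$ be its integral operator. The population bias is
\[
b=P_\lambda f^*:=f^*-F_\lambda f^*.
\]
We assume that $b$ is bounded, since the error bounds are otherwise void. Define
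\begin{gather*}
T=P\phi\phi^\top=\operatorname{diag}(\nu_j),\qquad T_n=P_n\phi\phi^\top,\qquad D=T_n-T,\qquad A=I+D,\\
\xi=P_n(w\phi),\qquad \eta=(P_n-P)(b\phi).
\end{gather*}
Fix $s\in(0,1]$ with $s<\alpha-1/2$. By (B), $|\psi_j(x)-\psi_j(y)|\lesssim(j|x-y|)^s$. Together with (E) and $\nu_j\le\mu_j/\lambda$, this gives
\begin{equation}\label{eq:phi}
|\phi(x)|^2\lesssim\operatorname{tr}T\lesssim h^{-1},\qquad |\phi(x)-\phi(y)|\lesssim h^{-\alpha}|x-y|^s .
\end{equation}

We have $K(x,y)=\lambda\,\phi(x)\cdot(I-T)^{-1}\phi(y)$ and $A=(I-T)+T_n$. The Woodbury identity therefore turns \eqref{eq:post} into $\wh f_n=\phi\cdot A^{-1}P_n(Y\phi)$ and the second formula below. For $\theta=P(f^*\phi)$ we have $F_\lambda f^*=\phi\cdot\theta$ and $P(b\phi)=(I-T)\theta$. Hence $P_n(Y\phi)=\xi+\eta+A\theta$, and
\begin{equation}\label{eq:id}
\wh f_n-F_\lambda f^*=\phi\cdot A^{-1}(\xi+\eta),\qquad
\wt C_n^B(x,y)=\frac{\sigma^2}{n}\,\phi(x)\cdot A^{-1}\phi(y).
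\end{equation}

\subsection{Sup-norm bounds for KRR}
Set
\[
\ve=\sqrt{\frac{\log n}{nh}},\qquad \rho=\frac1{nh^{3/2}} .
\]

\begin{theorem}[Sup-norm bound and linear expansion]\label{thm:main}
There are $c,C>0$, depending only on $K$, such that if $\rho\le c$, then with probability at least $1-n^{-10}$,
\begin{align}
\sn{\wh f_n-f^*}&\le2\sn{P_\lambda f^*}+C\sigma\ve,\label{eq:first}\\
\Big\|\wh f_n-F_\lambda f^*-\frac1n\sum_{i=1}^nw_i\wt K_{X_i}\Big\|_\infty&\le C(\ve+\rho)\sn{P_\lambda f^*}+C\sigma\ve^2.\label{eq:second}
\end{align}
\end{theorem}

Theorem~2.1 of \cite{ybp} asserts \eqref{eq:first}, and \eqref{eq:second} with right side $C'\gamma_n(2\sn{P_\lambda f^*}+C\sigma\ve)$, where
\[
\gamma_n=\ve\max\big\{1,\ n^{-1+1/(2\alpha)}h^{-1/(2\alpha)}\sqrt{\log n}\big\}\ \ge\ \ve .
\]
It therefore follows from Theorem~\ref{thm:main} whenever $\rho\le c$ and $\rho\lesssim\gamma_n$. Both conditions hold for large $n$ if $nh^2\log n\ge1$, since then $\rho\le\ve\to0$. The theorem includes the noiseless case, and its proof applies unchanged to sub-Gaussian errors.

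\section{Limit behavior of the posterior}\label{sec:post}
In this section $0<h\le1$, and $\rho\le c$ unless another condition is given.

\subsection{Posterior convergence rates}
\begin{theorem}[Contraction]\label{thm:rate}
With probability at least $1-n^{-10}$,
\[
\E\big[\sn{f-f^*}^2\mid\DD\big]\lesssim\sn{P_\lambda f^*}^2+\sigma^2\ve^2 .
\]
If $f^*\in\mathcal H$, the same holds with $h^{2\alpha-1}\|f^*\|_{\mathcal H}^2$ in place of $\sn{P_\lambda f^*}^2$, and only $\ve\le c$ is required.
\end{theorem}

Let $f^*=\sum f_j\psi_j$ and $a_n=\sigma^2\log n/(B^2n)$. If $\sum j^\alpha|f_j|\le B$, then $\sn{P_\lambda f^*}\lesssim Bh^\alpha$, because $1-\nu_j\lesssim(hj)^\alpha$. The choice $h\asymp a_n^{1/(2\alpha+1)}$ then gives the squared rate $B^2a_n^{2\alpha/(2\alpha+1)}$. If $\sum j^{2\alpha}f_j^2\le B^2$, the choice $h\asymp a_n^{1/(2\alpha)}$ gives $B^2a_n^{(2\alpha-1)/(2\alpha)}$. These are the H\"older and Sobolev rates of \cite{ybp}.

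\subsection{Coverage of point-wise credible intervals}
Dividing the data by $\sigma$, we take $\sigma=1$ for the rest of this section. Let $\tau=\sqrt{nh}\,\sn{P_\lambda f^*}$ be the standardized bias. With $Z_j$ independent standard normal variables, put
\[
W^B=\sqrt h\sum_j\sqrt{\nu_j}\,Z_j\psi_j,\qquad \wh W=\sqrt h\sum_j\nu_jZ_j\psi_j .
\]
Their covariances are $\wh C_n^B(x,y)=h\,\phi(x)\cdot\phi(y)$ and $\wh C_n(x,y)=h\,\phi(x)\cdot T\phi(y)$, and their variances are bounded by \eqref{eq:phi}. Fix $\beta\in(0,1)$ and let $z=\Phi^{-1}((1+\beta)/2)$, where $\Phi$ is the standard normal distribution function. The credible interval $\mathrm{CI}_n(x)$ is $\wh f_n(x)\pm z\,\wt C_n^B(x,x)^{1/2}$.

\begin{theorem}[Coverage of intervals]\label{thm:ci}
Suppose $\wh C_n(x,x)\ge c_0>0$. Put $u_n=z\{\wh C_n^B(x,x)/\wh C_n(x,x)\}^{1/2}$ and $b_n=\sqrt{nh}\,P_\lambda f^*(x)/\wh C_n(x,x)^{1/2}$. Then, with $C$ depending also on $c_0$,
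\[
\big|\PP[f^*(x)\in\mathrm{CI}_n(x)]-\Phi(u_n+b_n)+\Phi(-u_n+b_n)\big|\le C\{\ve+(\ve+\rho)\tau\}.
\]
\end{theorem}

The variance condition holds at every $x$ for the trigonometric basis. When $\rho\lesssim\gamma_n$ and $\tau$ is bounded, the error is $O(\gamma_n)$, which implies the bound of \cite{ybp}. For unbounded $\tau$, their remainder term has to be multiplied by $\sqrt{nh}$, since it enters a statistic standardized by that factor. Our bound implies this amended one.

\subsection{Coverage of simultaneous credible bands}
Let $H$ and $H^B$ be the distribution functions of $\sn{\wh W}$ and $\sn{W^B}$.

\begin{theorem}[Approximation of the posterior mean]\label{thm:mean}
With $\Delta=\sqrt{\ve\log n}+(\ve+\rho)\tau$,
\[
\sup_t\big|\PP\big[\sqrt{nh}\,\sn{\wh f_n-F_\lambda f^*}\le t\big]-H(t)\big|\lesssim(\Delta\log n)^{2/3}.
\]
\end{theorem}

\begin{theorem}[Approximation of the centered posterior]\label{thm:bvm}
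With probability at least $1-n^{-10}$,
\[
\sup_t\big|\PP\big[\sqrt{nh}\,\sn{f-\wh f_n}\le t\mid\DD\big]-H^B(t)\big|\lesssim\ve\log n .
\]
\end{theorem}

The bounds in \cite{ybp} are $\sqrt{\log n}\,(nh)^{-1/8}$ and $\gamma_n^{1/3}\log n$. Our second bound is always at least as good. So is the first when $(\ve+\rho)\tau\lesssim\sqrt{\ve\log n}$, for instance when $\tau$ is bounded and $nh^2\log n\ge1$.

Neither theorem is needed for the next one. Let $r_n$ be the posterior $\beta$-quantile of $\sn{f-\wh f_n}$, and let $\mathrm{CB}_n=\{f:\sn{f-\wh f_n}\le r_n\}$. Let $q$ be the $\beta$-quantile of $\sn{W^B}$, and put $\ell=\sqrt{\log(2/h)}$.

\begin{theorem}[Coverage of bands]\label{thm:band}
There are $h_0,c,C>0$, depending only on $K$ and $\beta$, such that the following hold.
\begin{itemize}
\item[(i)] With probability at least $1-n^{-10}$, we have $|\sqrt{nh}\,r_n-q|\le C\ve\ell$. Here only $\ve\le c$ is required.
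\item[(ii)] If $h\le h_0$, then $\beta<1-2h^c\le H(q)<1$ and
\[
\big|\PP[f^*\in\mathrm{CB}_n]-H(q)\big|\le C\big(\tau+\sqrt{\ve\log n}\big).
\]
\item[(iii)] As $n\to\infty$ and $h\to0$, the coverage $\PP[f^*\in\mathrm{CB}_n]$ tends to $1$ if $\tau\le c\ell$, and to $0$ if $\tau\ge C\ell$.
\end{itemize}
\end{theorem}

Both $\ve\ell$ and $\sqrt{\ve\log n}$ are $O(\gamma_n^{1/3}\log n)$. So (i) and (ii) imply the first two assertions of Theorem~3.5 of \cite{ybp}, and (iii) replaces the third.

\section{Two counterexamples}\label{sec:limits}

The third assertion just mentioned is that the coverage tends to zero whenever $\tau\to\infty$. Take $f^*=\psi_1$, and define $h$ by $\sqrt{nh}\,h^{2\alpha}=(\log n)^{1/4}$. Then $\rho\to0$, $\tau\asymp(\log n)^{1/4}$ and $\ell\asymp\sqrt{\log n}$. By (iii), the coverage tends to one. The argument in \cite{ybp} treats $\E\sn{W^B}$ as bounded, whereas it has order $\ell$.

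The second example shows that the term $\rho$ in \eqref{eq:second} is sharp.

\begin{proposition}[Small bandwidths]\label{prop:sharp}
For each $\alpha>1/2$ there are a kernel satisfying {\rm(B)} and {\rm(E)}, and trigonometric polynomials $f^*=f_h^*$ with $\sn{P_\lambda f^*}\asymp1$, with the following property. If $\sigma=0$, $nh^2\to0$ and $nh/\log^3n\to\infty$, then
\[
\PP\big[|\wh f_n(0)-F_\lambda f^*(0)|\ge c\rho\big]\to1 .
\]
\end{proposition}

Thus, among bandwidths with $nh/\log^3n\to\infty$, the first inequality of Theorem~2.1 of \cite{ybp} fails if $\rho\to\infty$, and the second fails if $\rho/\gamma_n\to\infty$. For example, let $\alpha\ge1$ and $h=n^{-a}$ with $a<1$. The second inequality then fails for $a>1/2$, and the first for $a>2/3$. We make no claim about this example when $nh=O(\log^3n)$.

\section{Proofs}

\subsection{Conventions}
We write ``$Z\lesssim a$ whp'' if for every $M$ there is $C_M$, depending only on $M$ and $K$, such that $\PP(Z>C_Ma)\le n^{-M}$. This notion is stable under union bounds over polynomially many events. Since $\ve^2=\rho^{2/3}n^{-1/3}\log n$, taking $\rho$ small makes $\ve$ small. It also gives $nh\ge n^{1/3}$. All our Gaussian processes have continuous versions, by \eqref{eq:phi} and Kolmogorov's criterion.

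\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}
Steps 1--3 use only that $\ve$ is small, which implies $1/h\lesssim n$.

\paragraph{Step 1: the design.}
The summands $(\phi(X_i)\phi(X_i)^\top-T)/n$ of $D$ have norm at most $C/(nh)$. The sum of their second moments is $\preceq CT/(nh)$. Also $\operatorname{tr}T/\|T\|=(1+\lambda/\mu_1)\sum\nu_j\lesssim1+1/h\lesssim n$. Apply (I2) to the leading $m\times m$ blocks of $D$ and let $m\to\infty$. Apply (I1) to $b\phi$. This gives
\begin{equation}\label{eq:D}
\|D\|\lesssim\ve,\qquad|\eta|\lesssim\ve\sn b\qquad\text{whp}.
\end{equation}
Fix an event $\Omega_0=\{\|D\|\le C\ve\}$ of probability at least $1-n^{-11}$. For small $\ve$ we have $\|D\|\le1/2$ on $\Omega_0$, and hence $\|A^{-1}\|\le2$ and $\|T_n\|\le2$. Bounds that involve $A^{-1}$ or $\xi$ are asserted on $\Omega_0$.

\paragraph{Step 2: from points to the supremum.}
Let $\zeta$ be a random vector with $|\zeta|\lesssim\sqrt n\,a$ whp. If $|\phi(x)\cdot\zeta|\lesssim a$ whp for each $x$, with constants free of $x$, then $\sn{\phi\cdot\zeta}\lesssim a$ whp. Indeed, by \eqref{eq:phi} there is a grid of $n^C$ points whose image under $\phi$ comes within $n^{-1/2}$ of every $\phi(x)$. A union bound over this grid proves the claim.

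\paragraph{Step 3: the three remainders.}
We have $\phi\cdot\xi=n^{-1}\sum w_i\wt K_{X_i}$ and $A^{-1}=I-A^{-1}D$. So \eqref{eq:id} reads
\begin{equation}\label{eq:three}
\wh f_n-F_\lambda f^*-\phi\cdot\xi=\phi\cdot\eta-\phi\cdot A^{-1}D\xi-\phi\cdot A^{-1}D\eta .
\end{equation}

The first term at $x$ is $(P_n-P)(b\wt K_x)$. By \eqref{eq:phi}, $\sn{\wt K_x}\lesssim1/h$ and $P\wt K_x^2=\phi(x)\cdot T\phi(x)\lesssim1/h$. Hence (I1), \eqref{eq:D} and Step~2 give
\begin{equation}\label{eq:bern}
\sup_x|(P_n-P)(b\wt K_x)|\lesssim\ve\sn b\quad\text{whp}.
\end{equation}
This holds for any fixed bounded function in place of $b$.

For the second term, condition on a design in $\Omega_0$. For any vector $u$, the variable $u\cdot\xi$ is centered normal with variance $\sigma^2u\cdot T_nu/n\le2\sigma^2|u|^2/n$. Take $u=\phi(x)$ and $u=DA^{-1}\phi(x)$, of norms $O(h^{-1/2})$ and $O(\ve h^{-1/2})$. Since $|\xi|\lesssim h^{-1/2}\max|w_i|\lesssim\sqrt n\,\sigma\ve$ whp, Step~2 applies and gives
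\begin{equation}\label{eq:noise}
\sn{\phi\cdot\xi}\lesssim\sigma\ve,\qquad\sn{\phi\cdot A^{-1}D\xi}\lesssim\sigma\ve^2\qquad\text{whp}.
\end{equation}

By Cauchy--Schwarz and \eqref{eq:D}, the third term is $\lesssim h^{-1/2}\ve^2\sn b$ whp, uniformly in $x$. If $nh^2\ge\log n$, then $h^{-1/2}\ve\le1$, and \eqref{eq:second} follows.

To deduce \eqref{eq:first} from \eqref{eq:second}, write $\wh f_n-f^*$ as $-b+\phi\cdot\xi$ plus the left side of \eqref{eq:three}. Use \eqref{eq:noise}, and take $c$ so small that $C(\ve+\rho)\le1/2$. Taking $M$ large makes the total failure probability at most $n^{-10}$. This proves the theorem when $nh^2\ge\log n$, which includes $h\asymp n^{-1/(2\alpha+1)}$ for large $n$.

\paragraph{Step 4: smaller bandwidths.}
It remains to show in general that the third term is $\lesssim(\ve+\rho)\sn b$ whp. Use $A^{-1}D=D-DA^{-1}D$. By \eqref{eq:D},
\begin{equation}\label{eq:cubic}
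\sn{\phi\cdot DA^{-1}D\eta}\lesssim h^{-1/2}\ve^3\sn b=\rho\,\Big(\frac{\log^3n}{nh}\Big)^{1/2}\sn b\quad\text{whp},
\end{equation}
and this is $\lesssim\rho\sn b$ because $nh\ge n^{1/3}$. For fixed $x$, put $U=\wt K_x\phi-P(\wt K_x\phi)$ and $V=b\phi-P(b\phi)$. Then
\begin{equation}\label{eq:double}
\phi(x)\cdot D\eta=\frac1{n^2}\sum_{i,j}U(X_i)\cdot V(X_j).
\end{equation}
We have $|V|\lesssim h^{-1/2}\sn b$. Also $P_n|U|\lesssim h^{-1/2}(P_n+P)|\wt K_x|\lesssim h^{-1}$ whp, because $P_n\wt K_x^2=\phi(x)\cdot T_n\phi(x)\lesssim1/h$ whp. So the terms with $i=j$ contribute $\lesssim\rho\sn b$ whp.

By (I3), we may bound the other terms after replacing $X_j$ by $X_j'$. Restoring the terms $i=j$ again costs $\lesssim\rho\sn b$. The full decoupled sum is $(P_n-P)\{(\phi\cdot\eta')\wt K_x\}$, where $\eta'$ is the copy of $\eta$ built from $(X_j')$. Apply \eqref{eq:bern} to the second sample, and then conditionally to the first. The sum is $\lesssim\ve^2\sn b$ whp. Step~2 with $\zeta=D\eta$ completes the proof. \qed

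\subsection{Two consequences of Anderson's inequality}
Take $\sigma=1$. For $a=(a_j)$ with $a_j\ge0$, put $\mathcal M(a)=\E\sn{\sum a_jZ_j\psi_j}$. This functional is sublinear, and by (G1) it is nondecreasing in each $a_j$. Let $m_J=\mathcal M(1_{j\le J})$. The sum $\sum_{j\le J}Z_j\psi_j$ has variance $O(J)$, and its Lipschitz constant has mean $O(J^2)$. A grid of $J^2$ points therefore gives $m_J\lesssim\sqrt{J\log2J}$. Since $\sqrt{\nu_j}\lesssim(hj)^{-\alpha}$ and $\alpha>1/2$, summing over dyadic blocks gives
\begin{equation}\label{eq:tail}
\mathcal M(\sqrt\nu\,1_{j>J})\lesssim(hJ)^{-\alpha}\sqrt{J\log2J}.
\end{equation}
Taking $J=\lceil1/h\rceil$, we get
\begin{equation}\label{eq:size}
\E\sn{\wh W}\le\E\sn{W^B}\lesssim\ell\lesssim\sqrt{\log n}.
\end{equation}

Given the data, $\sqrt{nh}\,(f-\wh f_n)$ has covariance $h\,\phi(x)\cdot A^{-1}\phi(y)$. On $\Omega_0$ we have $(1+\|D\|)^{-1}I\preceq A^{-1}\preceq(1-\|D\|)^{-1}I$. So (G1) gives
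\begin{equation}\label{eq:and1}
H^B\big(t\sqrt{1-\|D\|}\big)\le\PP\big[\sqrt{nh}\,\sn{f-\wh f_n}\le t\mid\DD\big]\le H^B\big(t\sqrt{1+\|D\|}\big).
\end{equation}

Next put $G_n=\sqrt{nh}\,\phi\cdot A^{-1}\xi$ and $g=\phi\cdot A^{-1}\eta$, so that
\[
\sqrt{nh}\,(\wh f_n-f^*)=G_n+\sqrt{nh}\,(g-b).
\]
When $\rho\le c$, the proof of Theorem~\ref{thm:main} with $\sigma=0$ gives a design event $\Omega\subset\Omega_0$, of probability at least $1-n^{-10}$, on which
\begin{equation}\label{eq:g}
\sqrt{nh}\,\sn g\le C(\ve+\rho)\tau\le\tau/2 .
\end{equation}
Given the design, $G_n$ is exactly Gaussian, with covariance $h\,\phi(x)\cdot S\phi(y)$ for $S=A^{-1}T_nA^{-1}$. On $\Omega_0$ we have $\|S-T\|\le C\ve$.

Let $W'$ be an independent copy of $W^B$. By (G1), $\sn{G_n}$ is stochastically at most $\sn{\wh W+\sqrt{C\ve}\,W'}$, and $\sn{\wh W}$ is stochastically at most $\sn{G_n+\sqrt{C\ve}\,W'}$. By \eqref{eq:size} and (G2), $\sn{W'}\lesssim\sqrt{\log n}$ except with probability $1/n$. Hence, on $\Omega_0$,
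\begin{equation}\label{eq:and2}
H(t-\delta)-\frac1n\le\PP\big[\sn{G_n}\le t\mid\mathbb X\big]\le H(t+\delta)+\frac1n,\qquad\delta=C\sqrt{\ve\log n}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:rate}}
By \eqref{eq:and1}, \eqref{eq:size} and (G2), after rescaling by $\sigma$, we have $\E[\sn{f-\wh f_n}^2\mid\DD]\lesssim\sigma^2\ve^2$ on $\Omega_0$. The first claim now follows from \eqref{eq:first}.

If $f^*=\phi\cdot\theta^*\in\mathcal H$, then $\wh f_n-f^*=\phi\cdot A^{-1}\xi-\phi\cdot A^{-1}(I-T)\theta^*$. The first term is bounded by \eqref{eq:noise}. For the second, use \eqref{eq:phi} and $|(I-T)\theta^*|^2\le\theta^*\cdot(I-T)\theta^*=\lambda\|f^*\|_{\mathcal H}^2$. \qed

\subsection{Proof of Theorem~\ref{thm:ci}}
We may assume that $\ve$ is small compared with $c_0$. Given a design in $\Omega$, the variable $\sqrt{nh}\,(\wh f_n-f^*)(x)$ is normal. Its mean is $-\sqrt{nh}\,b(x)+O((\ve+\rho)\tau)$ and its variance is $\wh C_n(x,x)+O(\ve)$. By \eqref{eq:id}, the half length of the interval, times $\sqrt{nh}$, is $z\,\wh C_n^B(x,x)^{1/2}+O(\ve)$. A normal distribution function is uniformly Lipschitz in its argument, mean and variance while the variance exceeds $c_0/2$. Averaging over the design gives the claim. \qed

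\subsection{Proof of Theorem~\ref{thm:band}}
\begin{lemma}\label{lem:gap}
For small $h$, $\ \E\sn{W^B}-\E\sn{\wh W}\gtrsim\ell$.
\end{lemma}

\begin{proof}
We first show that $m_J\gtrsim\sqrt{J\log J}$ for large $J$. Let $p=(\psi_1,\dots,\psi_J)$. Since $P|p|^2=J$ and $|p|^2\le C_\psi^2J$, the set $Q=\{x:|p(x)|^2\ge J/2\}$ has measure at least $1/(2C_\psi^2)$. If $x,y\in Q$ and $|p(x)-p(y)|^2\le J/2$, then $p(x)\cdot p(y)\ge J/4$. For fixed $y$, such points $x$ have measure at most $16C_\psi^2/J$, because $\int(p(x)\cdot p(y))^2dx=|p(y)|^2$. So $p(Q)$ contains at least $J/(32C_\psi^4)$ points at mutual distance at least $\sqrt{J/2}$, and (G3) gives the bound. Consequently $\mathcal M(\sqrt\nu)\gtrsim m_{\lfloor1/h\rfloor}\gtrsim\ell/\sqrt h$.

By the upper bound on $m_J$, there is a constant $d>0$ such that $m_J\le\mathcal M(\sqrt\nu)/2$ for $J=\lfloor d/h\rfloor$. By (E), there is a constant $\vartheta\in(0,1)$ with $\sqrt{\nu_j}\le1-\vartheta$ for $j>J$. Thus $\nu_j\le(1-\vartheta)\sqrt{\nu_j}+\vartheta1_{j\le J}$ for all $j$, and
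\[
\mathcal M(\nu)\le(1-\vartheta)\mathcal M(\sqrt\nu)+\vartheta m_J\le(1-\vartheta/2)\,\mathcal M(\sqrt\nu).
\]
Multiplying by $\sqrt h$ proves the lemma.
\end{proof}

By (G2), $q=\E\sn{W^B}+O(1)$, so $q\lesssim\ell$. On $\Omega_0$, \eqref{eq:and1} gives $\sqrt{nh}\,r_n=q(1+O(\ve))$. This proves (i).

The radius $r_n$ depends only on the design. Combining (i), \eqref{eq:g} and \eqref{eq:and2}, and averaging over the design, we get
\begin{equation}\label{eq:sand}
H(q-\Gamma)-\frac2n\le\PP[f^*\in\mathrm{CB}_n]\le H(q+\Gamma)+\frac2n,\qquad\Gamma=2\tau+C\sqrt{\ve\log n}.
\end{equation}
By Lemma~\ref{lem:gap} there is a constant $a>0$ such that, for small $h$, we have $q\ge\E\sn{\wh W}+3a\ell$ and $a\ell\ge1$. So (G2) gives, for small $h$,
\begin{equation}\label{eq:one}
H(q-2a\ell)\ge1-2h^c>\max(\beta,1/2).
\end{equation}
Also $H(q)<1$, since $\wh W$ is a nonzero Gaussian process.

On $[q-2a\ell,\infty)$ the function $\log H$ is concave and nondecreasing, with values in $[-\log2,0]$. Its slope on $[q-a\ell,\infty)$ is therefore at most $(\log2)/(a\ell)\le1$, so $H$ is $1$-Lipschitz there. If $\Gamma\le a\ell$, then (ii) follows from \eqref{eq:sand} and $1/n\lesssim\sqrt{\ve\log n}$. Otherwise $\Gamma\ge1$, and the bound is trivial.

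For (iii), note that $\ve\log n\to0$. If $\tau\le a\ell/2$, then eventually $\Gamma\le2a\ell$, and the coverage tends to one by \eqref{eq:sand} and \eqref{eq:one}. For the other case, on $\Omega$ we have $\sqrt{nh}\,\sn{g-b}\ge\tau/2$ and $\sqrt{nh}\,r_n\le2q$. So $f^*\in\mathrm{CB}_n$ forces $\sn{G_n}\ge\tau/2-2q$. If $\tau\ge C\ell$ with $C$ large, this level exceeds $\E\sn{\wh W}+\delta+\ell$. By \eqref{eq:and2} and (G2), the probability of reaching it tends to zero. \qed

\subsection{Proof of Theorems~\ref{thm:mean} and~\ref{thm:bvm}}
\begin{lemma}\label{lem:dil}
For all $t,u>0$,
\[
H(t)\lesssim t^2,\qquad H((1+u)t)-H(t)\lesssim(u+1/n)\log n .
\]
The same bounds hold for $H^B$.
\end{lemma}

\begin{proof}
Let $G$ be $\wh W$ or $W^B$. With $J=\lceil2/h\rceil\ge2$, Parseval's identity gives $\sn G^2\gtrsim J^{-1}\sum_{j\le J}Z_j^2$. The first bound follows from $\PP(\chi_J^2\le Jy)\le(ey)^{J/2}$. For the second we may thus assume $u\le1$ and $t\ge1/n$.

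Truncate the series for $G$ at $J=n^C$. By \eqref{eq:tail} the tail has mean sup-norm $O(n^{-3})$, and the Lipschitz constant of the head has mean $O(J^2)$. By Markov's inequality there is a grid $\Lambda$ of polynomial size with $\sn G\le\max_\Lambda|G|+n^{-2}$, except with probability $O(1/n)$. Except with probability $1/n$, we also have $|G|<t/2$ at all grid points with standard deviation below $ct/\sqrt{\log n}$.

Outside these events, $t<\sn G\le(1+u)t$ forces the maximum of $\pm G$ over the remaining grid points into $(t-n^{-2},(1+u)t]$. Now apply (G4).
\end{proof}

Theorem~\ref{thm:bvm} follows from \eqref{eq:and1} and the lemma. For Theorem~\ref{thm:mean} we may assume $\Delta\le1$. By \eqref{eq:g} and \eqref{eq:and2}, the distance to be bounded is at most $\sup_t\{H(t+C\Delta)-H(t)\}+2/n$. Put $t_0=(\Delta\log n)^{1/3}$. Use the first bound of the lemma for $t\le t_0$, and the second, with $u=C\Delta/t_0$, for $t>t_0$. Both give $O(t_0^2)$. \qed

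\subsection{Proof of Proposition~\ref{prop:sharp}}
Let $s_k=\pm1$ be the Rudin--Shapiro signs, for which $|\sum_{k=1}^ms_ke^{ikt}|\le C\sqrt m$ for all $m$ and $t$ \cite{rudin}. Give the constant function the eigenvalue $4$. Give both $\sqrt2\cos2\pi kx$ and $\sqrt2\sin2\pi kx$ the eigenvalue $(2+s_k)k^{-2\alpha}$. After sorting, the functions of frequency $k$ have rank $\asymp k$, so (B) and (E) hold. Moreover $|\phi(x)|^2$ is a constant $\kappa\asymp1/h$. Put
\[
b(x)=\sqrt h\sum_{k\le1/h}s_k\cos2\pi kx,\qquad f^*=(\mathrm{id}-F_\lambda)^{-1}b .
\]
Then $1\lesssim\|b\|_{L^2}\le\sn b\lesssim1$.

Let $v_k^+=3/(3+(kh)^{2\alpha})$ and $v_k^-=1/(1+(kh)^{2\alpha})$ be the two possible eigenvalues of $F_\lambda$ at frequency $k$. Then
\[
F_\lambda b(0)=\frac{\sqrt h}2\sum_{k\le1/h}(v_k^+-v_k^-)+\frac{\sqrt h}2\sum_{k\le1/h}s_k(v_k^++v_k^-).
\]
The first sum has order $1/h$. The second is $O(h^{-1/2})$ by Abel summation, since $v_k^\pm$ are bounded and monotone. Hence $F_\lambda b(0)\asymp h^{-1/2}$ for small $h$.

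With $\sigma=0$, \eqref{eq:three} and \eqref{eq:cubic} give
\[
\wh f_n(0)-F_\lambda f^*(0)=\phi(0)\cdot\eta-\phi(0)\cdot D\eta+o_P(\rho).
\]
The first term is centered with variance $O(1/(nh))$, which is $o(\rho^2)$ because $nh^2\to0$. For the second, use \eqref{eq:double} with $x=0$. Here $P|U|^2\lesssim h^{-2}$, $|V|^2\lesssim1/h$, and the covariance of $V$ is $\preceq CI$. Since $U$ and $V$ are centered, the terms $i\ne j$ have mean zero and total variance $O(n^{-2}h^{-2})=o(\rho^2)$. The terms $i=j$ have total variance $O(n^{-3}h^{-3})=o(\rho^2)$ and total mean
\[
\frac1nP(U\cdot V)=\frac1n\big\{\kappa F_\lambda b(0)+O(h^{-1/2})\big\}\asymp\rho .
\]
Chebyshev's inequality completes the proof. \qed

\end{document}
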